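\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\aut}{aut}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\title{A short proof of the asymptotic number of paths and cycles\\ in $P_k$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\H{o}ri, Salia, Tompkins and Zamora determined asymptotically how many paths and cycles of a given length a $P_k$-free graph can contain. We give one short, self-contained proof of all four of their formulas. We order the vertices using longest paths and classify the copies by their local minima. The argument applies unchanged to copies of any connected graph that is not complete.
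\end{abstract}

\section{Introduction}

The path and the cycle with $k$ edges are written $P_k$ and $C_k$. For a graph $H$, we write $v(H)$ for its number of vertices, $\alpha(H)$ for its independence number, $\mu(H)$ for its number of independent sets of size $\alpha(H)$, and $\aut(H)$ for its number of automorphisms. An \emph{embedding} of $H$ in $G$ is an injection $V(H)\to V(G)$ that sends edges to edges. Each copy of $H$ in $G$, induced or not, arises from exactly $\aut(H)$ embeddings. We always assume $k\ge3$ and put $t=\lfloor (k-1)/2\rfloor$. Constants in the $O$ notation may depend on $H$ and $k$.

As in \cite{AS}, $\ex(n,H,F)$ denotes the largest number of copies of $H$ in an $n$-vertex graph with no copy of $F$. For a forbidden path, the subject starts with the count of edges.

\begin{theorem}[\cite{EG}]\label{eg}
For all $n$, we have $\ex(n,P_1,P_k)\le (k-1)n/2$, with equality when $k$ divides $n$.
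\end{theorem}

\cite{Luo} extended this bound to cliques, and \cite{GSTZ} found the asymptotics when $H$ is a path or a cycle. Their four formulas are Theorems~\ref{evenP}--\ref{oddC} below. They count paths by comparing them with ordered matchings. Three exceptional configurations are discarded using Luo's bound, and odd paths require a further relabeling procedure. Cycles are then counted by a recursion on $n$. For even paths they also give a proof from a spectral theorem of \cite{Nik}.

Sharper results have since been obtained by longer arguments. \cite{ZWa} treat even cycles and even paths. \cite{ZWb} determine $\ex(n,C_q,P_k)$ exactly for $q\ge6$, $k\ge q+2$ and large $n$, using estimates for paths with fixed ends and a stability theorem of \cite{Zhu}. We do not recover these exact values, nor those obtained for small $H$ by \cite{GSTZ}.

In this note we derive the four formulas from a single count, which uses none of the results above and does not distinguish paths from cycles or even from odd. Its two ingredients are known. The first is the longest path argument of \cite{Dirac}, which also appears in \cite{GSTZ}. The second is to order a sparse graph and locate a subgraph from its sources, which form an independent set. This is standard in subgraph counting algorithms; see \cite{Bre}. The closest use of it is in \cite{ZWb}, where paths with too few sources are discarded as the first step of a structural reduction. Our observation is that, in a suitable ordering, counting by sources already gives the asymptotically correct coefficient.

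Section~\ref{asy} contains the whole of the new proof. Section~\ref{limit} is a supplement with no counterpart in \cite{GSTZ}. It shows that the normalized extremal number converges for each fixed $k$.

\section{Asymptotic Results}\label{asy}

The notation $f(n,k)\sim g(n,k)$ of \cite{GSTZ} stands for
\[
\lim_{k\to\infty}\Bigl(\lim_{n\to\infty} f(n,k)/g(n,k)\Bigr)=1 .
\]
Their proof shows that the upper and lower limits in $n$ both tend to $1$ as $k\to\infty$, and we do the same in this section. That these two limits coincide is the separate point settled in Section~\ref{limit}. The following are Theorems 7--10 of \cite{GSTZ}.

\begin{theorem}\label{evenP}
For fixed $\ell\ge1$, \quad $\displaystyle \ex(n,P_{2\ell},P_k)\sim \frac{k^\ell n^{\ell+1}}{2^{\ell+1}}$.
\end{theorem}

\begin{theorem}\label{oddP}
For fixed $\ell\ge1$, \quad $\displaystyle \ex(n,P_{2\ell+1},P_k)\sim \frac{(\ell+2)k^{\ell+1} n^{\ell+1}}{2^{\ell+2}}$.
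\end{theorem}

\begin{theorem}\label{evenC}
For fixed $\ell\ge2$, \quad $\displaystyle \ex(n,C_{2\ell},P_k)\sim \frac{k^\ell n^{\ell}}{\ell\, 2^{\ell+1}}$.
\end{theorem}

\begin{theorem}\label{oddC}
For fixed $\ell\ge2$, \quad $\displaystyle \ex(n,C_{2\ell+1},P_k)\sim \frac{k^{\ell+1} n^{\ell}}{2^{\ell+2}}$.
\end{theorem}

From now on $H$ is a fixed connected graph that is not complete. We write $h=v(H)$ and $\alpha=\alpha(H)$, so that $\alpha\ge2$. The four theorems are special cases of the following one.

\begin{theorem}\label{general}
\[
\ex(n,H,P_k)\sim\frac{\mu(H)}{\aut(H)}\Bigl(\frac k2\Bigr)^{h-\alpha}n^{\alpha}.
\]
\end{theorem}

The lower bound comes from the construction used in \cite{GSTZ}. Join a clique on $t$ vertices completely to an independent set on $n-t$ vertices. Every edge meets the clique, so a path has at most $2t<k$ edges. For each maximum independent set $S$ of $H$, any injection that sends $S$ into the independent set and the rest of $H$ into the clique is an embedding. For $t\ge h$ and $n\ge t+h$ this gives at least
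\begin{equation}\label{lower}
\mu(H)\,(t-h)^{h-\alpha}(n-t-h)^{\alpha}
\end{equation}
embeddings. Since $2t/k\to1$, Theorem~\ref{general} follows from \eqref{lower} and the next bound.

\begin{proposition}\label{upper}
A $P_k$-free graph on $n$ vertices admits at most
\[
\mu(H)\,t^{h-\alpha}n^{\alpha}+O(n^{\alpha-1})
\]
embeddings of $H$.
\end{proposition}

We use the absence of $P_k$ only to order the vertices.

\begin{lemma}\label{order}
The vertices of a connected $P_k$-free graph $G$ can be ordered so that each of them, except possibly the last $k$, has at most $t$ later neighbors.
\end{lemma}

\begin{proof}
We use induction on $v(G)$. If $v(G)\le k$, any order will do. Otherwise take a longest path $x_0x_1\dots x_r$. All neighbors of $x_0$ and $x_r$ lie on this path, and since $r<k$, some vertex of $G$ does not.

Suppose that both ends have degree at least $t+1$. As $t+1\ge k/2>r/2$, the subsets
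\[
\{i: x_0x_i\in E(G)\}\quad\text{and}\quad\{i: x_{i-1}x_r\in E(G)\}
\]
of $\{1,\dots,r\}$ share an element $i$. Then $x_0\dots x_{i-1}x_rx_{r-1}\dots x_ix_0$ is a cycle through all vertices of the path. By connectivity, some vertex outside this cycle has a neighbor on it. This gives a longer path, a contradiction.

So one end, say $x_0$, has degree at most $t$. The graph $G-x_0$ is connected, because the path $x_1\dots x_r$ contains all neighbors of $x_0$. Put $x_0$ first and order $G-x_0$ by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Let $G$ be $P_k$-free with $n$ vertices. We may assume that $G$ is connected. Indeed, every copy of $H$ lies in one component, and the component sizes $n_i$ satisfy $\sum n_i^{j}\le n^{j}$ for $j=\alpha$ and for $j=\alpha-1\ge1$. Order $G$ by Lemma~\ref{order}, and let $L$ consist of the last $k$ vertices (all vertices if $n<k$). Every vertex has at most $k$ later neighbors, and every vertex outside $L$ has at most $t$.

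Call $u\in V(H)$ a \emph{source} of an embedding $\varphi$ if $\varphi(u)$ precedes $\varphi(w)$ for every neighbor $w$ of $u$ in $H$. Two adjacent vertices cannot both be sources, so the sources form an independent set.

\begin{claim}\label{sources}
For $S\subseteq V(H)$, each map $S\to V(G)$ extends to at most $h!\,k^h$ embeddings whose set of sources is $S$.
\end{claim}

\begin{proof}
Choose the order in which the images of the $h$ vertices will appear, and place the vertices outside $S$ in that order. Each of them is not a source, so it must go to a later neighbor of the image of one of its neighbors, which is already placed. This leaves at most $k$ choices for it.
\end{proof}

By the claim, only $O(n^{\alpha-1})$ embeddings have fewer than $\alpha$ sources, and only $O(n^{\alpha-1})$ send a source into $L$.

For any other embedding $\varphi$, the set $S$ of sources is one of the $\mu(H)$ maximum independent sets of $H$. Given $S$, there are at most $n^\alpha$ choices for $\varphi$ on $S$. By the maximality of $S$, each of the $h-\alpha$ vertices $u\notin S$ has a neighbor $s\in S$. Then $\varphi(u)$ is a later neighbor of $\varphi(s)\notin L$, so there are at most $t$ choices for it. Altogether there are at most $\mu(H)\,t^{h-\alpha}n^\alpha$ such embeddings.
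\end{proof}

\begin{proof}[Proof of Theorems~\ref{evenP}--\ref{oddC}]
Substitute the following values into Theorem~\ref{general}.
\[
\begin{array}{c|cccc}
H & \alpha & h-\alpha & \mu(H) & \aut(H)\\ \hline
P_{2\ell} & \ell+1 & \ell & 1 & 2\\
P_{2\ell+1} & \ell+1 & \ell+1 & \ell+2 & 2\\
C_{2\ell} & \ell & \ell & 2 & 4\ell\\
C_{2\ell+1} & \ell & \ell+1 & 2\ell+1 & 4\ell+2
\end{array}
\]
In $P_{2\ell}$ and $C_{2\ell}$, a maximum independent set takes every second vertex. In $C_{2\ell+1}$, it misses exactly one edge, and this edge is arbitrary and determines the set. In the path $a_1b_1\dots a_{\ell+1}b_{\ell+1}$, it takes one vertex from each pair $a_ib_i$, and taking $b_i$ forces $b_{i+1}$. It therefore consists of the $a_i$ with $i\le j$ and the $b_i$ with $i>j$, for some $0\le j\le \ell+1$.
\end{proof}

\begin{remark}
Since $t<k/2$, Proposition~\ref{upper} also implies the upper bounds for fixed $k$ in Propositions 1--4 of \cite{GSTZ}, for $\ell$ in the ranges above. The error terms are the same and the leading coefficients are slightly smaller.
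\end{remark}

\begin{remark}
The case $\ell=0$ of Theorem~\ref{oddP} is Theorem~\ref{eg}. The condition $\ell\ge2$ in Theorem~\ref{oddC} is not written out in \cite{GSTZ}, but it is necessary: disjoint copies of $K_k$ contain about $k^2n/6$ triangles, which is more than $k^2n/8$.
\end{remark}

\section{The limit for fixed $k$}\label{limit}

For completeness, we show that the inner limit in the definition of $\sim$ exists. Nothing in the bounds of Section~\ref{asy} depends on this. Grouping branches into finitely many types, as we do below, is a standard device for graphs of bounded tree-depth; see \cite{NO}.

\begin{proposition}
For each $k$, the sequence $\ex(n,H,P_k)/n^\alpha$ converges.
\end{proposition}

\begin{proof}
Let $f(n)=\aut(H)\ex(n,H,P_k)$, which is nondecreasing and $O(n^\alpha)$. Fix $\varepsilon>0$ and an $n$-vertex $P_k$-free graph $G$ with $f(n)$ embeddings of $H$. Take a depth-first search forest of $G$, regarding its roots as siblings. Every edge of $G$ joins a vertex to one of its ancestors, and every vertex has fewer than $k$ ancestors.

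The \emph{branch} at $v$ consists of $v$ and its descendants. It is \emph{small} if it has at most $\varepsilon n$ vertices. Its \emph{type} is the set of graphs induced by the ancestors of $v$ together with at most $k+1$ vertices of the branch, up to isomorphisms fixing each ancestor. Sibling branches have at most $\tau$ different types, where $\tau$ depends only on $k$. A small branch is \emph{frequent} if at least $k+1$ small sibling branches, itself included, have its type.

Let $Z$ be the set of vertices lying in no frequent branch. It is closed under taking ancestors and contains at most $1/\varepsilon+k\tau$ vertices from any set of siblings. Hence $|Z|$ is bounded in terms of $k$ and $\varepsilon$. The components of $G-Z$ are the maximal frequent branches.

Form $G'$ by gluing $q$ copies of $G$ along $Z$. A copy of $P_k$ in $G'$ would meet at most $k+1$ components of $G'-Z$. We could replace these by distinct components of $G-Z$, each with the same ancestors and type as the one it replaces, and obtain a $P_k$ in $G$. So $G'$ is $P_k$-free.

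Order $G$ component by component using Lemma~\ref{order}. Every vertex has at most $k$ later neighbors, so Claim~\ref{sources} applies. It shows that all but $C\varepsilon n^\alpha+C_\varepsilon n^{\alpha-1}$ embeddings have $\alpha$ sources lying in $\alpha$ different components of $G-Z$. Here $C$ depends only on $H$ and $k$, and $C_\varepsilon$ also on $\varepsilon$. Each such embedding lifts to at least $q^\alpha$ embeddings in $G'$, and different embeddings have different lifts. Since $v(G')\le qn$, we get
\[
f(qn)\ge q^\alpha\bigl(f(n)-C\varepsilon n^\alpha-C_\varepsilon n^{\alpha-1}\bigr)\qquad\text{for all } q\ge1 .
\]
As $f$ is nondecreasing, it follows that
\[
\liminf_{N\to\infty}\frac{f(N)}{N^\alpha}\ge\frac{f(n)}{n^\alpha}-C\varepsilon-\frac{C_\varepsilon}{n}.
\]
Take the upper limit in $n$ and then let $\varepsilon\to0$.
\end{proof}

\end{document}
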